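\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\tr}{\operatorname{trace}}

\title{Contractivity of preconditioned Hamiltonian Monte Carlo\\ for all non-resonant durations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

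\begin{abstract}
We prove that exact preconditioned Hamiltonian Monte Carlo (pHMC) on a Hilbert space contracts a Kantorovich distance at a dimension-free rate for every non-resonant duration $T$, without convexity. Under the hypotheses of Bou-Rabee and Eberle, this replaces their smallness condition by the sharp condition $LT^2<\pi^2$. For bounded forces, as in transition path sampling and path integral molecular dynamics, it covers every $T\notin\pi\mathbb Z$. In that case we give explicit rates, and determine their worst-case decay near resonances up to a factor four in the exponent. For short durations and general drifts, we improve the contraction rate from $Te^{-R/T}$ to the optimal order $T^2$.
\end{abstract}

\section{Introduction}

A step of Hamiltonian Monte Carlo (HMC) draws a Gaussian velocity and follows a Hamiltonian flow for a duration $T$. The appeal of the method is that $T$ need not be small. For targets that have a density with respect to a Gaussian measure, the preconditioned version (pHMC) of Beskos, Pinski, Sanz-Serna and Stuart \cite{BPSS} is defined on a Hilbert space. One can therefore ask for which $T$ it converges at a dimension-free rate.

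The first answer for non-convex potentials is due to Bou-Rabee and Eberle \cite{BE}, who extended the coupling of \cite{BEZ}. For a drift with Lipschitz constant $L$ and dissipativity constant $K$, they prove a contraction when $LT^2\le K/(48L)$ and $T\lesssim 1/(LR)$, where $R$ is the radius beyond which a Lyapunov function takes over. Their rate is of order $Te^{-R/T}$ as $T\downarrow0$. Glatt-Holtz and Mondaini \cite{GM} gave a proof through the weak Harris theorem, again for short durations. Pidstrigach \cite{Pi} treated the Metropolis-adjusted chain under a convexity condition. On $\mathbb R^d$, Monmarch\'e \cite{Mo} obtained entropy decay under a log-Sobolev inequality for $T\sqrt L\le1/4$, with the correct order $T^2$, and noted that the threshold for Gaussian targets is $T\sqrt L=\pi$. Recent results for long trajectories \cite{MSWW,B26} concern convex potentials and randomize the duration.

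For a fixed duration there is an obvious obstruction: a harmonic mode of frequency $k\pi/T$ returns to plus or minus its initial position, whatever the velocity. We show that excluding these frequencies is enough. If, up to a bounded force, the preconditioned Hessian has its spectrum in an interval that contains $1$ and none of the numbers $(k\pi/T)^2$, then pHMC is a strict contraction (Theorem~\ref{thm:main}). For bounded forces we obtain explicit rates for all $T\notin\pi\mathbb Z$ (Theorem~\ref{thm:explicit}). For the general, possibly non-gradient, drifts of \cite{BE}, we remove the condition $T\lesssim1/(LR)$ and obtain a rate of order $T^2$ (Theorem~\ref{thm:short}). The three ranges of $T$ are optimal, the last one up to a numerical constant (Theorem~\ref{thm:sharp}).

For long durations the map from the initial velocity to the final position need not be injective, and a fixed velocity shift, as used in \cite{BE,GM}, need not bring two trajectories together. We only use that this map is onto. The idea of deducing a minorization for HMC from a topological argument is due to Durmus, Moulines and Saksman \cite{DMS} on $\mathbb R^d$. A determinant estimate makes it dimension-free here, and surjectivity comes from Dolph's non-resonance argument \cite{Do}. In infinite dimensions two transition probabilities are typically mutually singular, so we apply the minorization only to the Cameron--Martin part of the difference of two chains. The remaining part contracts by the factor $|\cos T|$. The same splitting turns the energy, which is almost surely infinite, into a Lyapunov function.

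Some questions remain open. The constants in Theorem~\ref{thm:main} are dimension-free but are not made explicit. Our upper and lower bounds near resonances differ by a factor four in the exponent. We cover unadjusted numerical pHMC for bounded forces, but not its Metropolis adjustment.

The results are stated in Section~\ref{sec:main} and applied in Section~\ref{sec:app}. Sections~\ref{sec:apriori}--\ref{sec:appproofs} contain the proofs.

\section{Main results}\label{sec:main}

Let $\cH$ be a real separable Hilbert space with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Let $\cC$ be a symmetric, positive definite, trace class operator with orthonormal eigenbasis $(e_j)$ and eigenvalues $(\lambda_j)$. Put $\gamma=\mathcal N(0,\cC)$ and $\tau=\tr\cC$. The setting of \cite{BE} is recovered by taking their space $\cH^s$ as $\cH$. After multiplying the norm by a constant, we may and do assume that
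\[
\lambda_1=\max_j\lambda_j=1 .
\]
The Cameron--Martin space $\cE=\cC^{1/2}\cH$ has norm $|h|=\|\cC^{-1/2}h\|$ and inner product $(\cdot,\cdot)$. For $h\in\cE$ and $u\in\cH$,
\begin{equation}\label{eq:norms}
\|h\|\le|h|,\qquad |\cC u|\le\|u\|,\qquad (\cC u,h)=\langle u,h\rangle .
\end{equation}
We write $\Pi_N$ for the projection onto $\cH_N=\operatorname{span}\{e_j:j\le N\}$. For a cost function $\rho$, $\cW_\rho(\nu,\nu')$ is the infimum of $\E\rho(X,Y)$ over all couplings of $\nu$ and $\nu'$. The cost $\|x-y\|$ gives $\cW^1$, and $M_1(\nu)=\int\|x\|\,\nu(dx)$.

\subsection{Exact preconditioned Hamiltonian Monte Carlo}

For a Lipschitz drift $b:\cH\to\cH$, let $(q_t(x,v),v_t(x,v))$ solve
\begin{equation}\label{eq:ode}
\dot q_t=v_t,\qquad \dot v_t=b(q_t),\qquad (q_0,v_0)=(x,v).
\end{equation}
Fix $T>0$, and let $P(x,\cdot)$ be the law of $X'=q_T(x,\xi)$ with $\xi\sim\gamma$. Exact pHMC for a potential $U:\cH\to\mathbb R$ is the case
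\begin{equation}\label{eq:b}
b(x)=-x-\cC\nabla U(x).
\end{equation}
Its target is $\mu(dx)\propto e^{-U(x)}\gamma(dx)$. Whenever $\mu$ appears, $e^{-U}$ is assumed to be integrable. The flow preserves $\mu\otimes\gamma$ and $P$ is $\mu$-reversible; see \cite{BPSS} and Section~\ref{sec:dyn}. We denote by $\gap(T)$ one minus the norm of $P$ on the centered functions in $L^2(\mu)$. Throughout,
\[
a=\cos T,\qquad \sigma=\sin T,\qquad \theta=\frac1{|\sin T|}\int_0^T|\sin t|\,dt .
\]
Thus $\theta\le T/|\sin T|$, and $\theta=\tan(T/2)$ for $T<\pi$.

\subsection{Assumptions and non-resonant durations}

\begin{assumption}\label{ass:A}
The drift is given by \eqref{eq:b} with $U=U_0+U_1$, where $U_0,U_1$ are Fr\'echet differentiable and the following conditions hold.
\begin{itemize}
\item[(A1)] $\nabla U$ and $\nabla U_0$ are $L_g$-Lipschitz, $\|\nabla U_0(0)\|\le M$, and $\sup\|\nabla U_1\|\le M$.
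\item[(A2)] There are real numbers $L_-\le1\le L_+$ such that for all $x\in\cH$ and $h\in\cE$,
\[
L_-|h|^2\le|h|^2+\langle\nabla U_0(x+h)-\nabla U_0(x),h\rangle\le L_+|h|^2 .
\]
\item[(A3)] There are $K>0$ and $A\ge0$ such that $\langle x,b(x)\rangle\le-K\|x\|^2+A$ for all $x\in\cH$.
\end{itemize}
\end{assumption}

The number $L_-$ may be negative. We call $T$ \emph{non-resonant} if
\begin{equation}\label{eq:NR}
(k\pi/T)^2\notin[L_-,L_+]\qquad\text{for all }k=1,2,\dots
\end{equation}
This implies $\sigma\ne0$. A constant is \emph{dimension-free} if it depends only on $T$, $L_g$, $M$, $L_\pm$, $K$, $A$ and an upper bound for $\tau$.

For general drifts we use the hypotheses of \cite{BE}. Given $n\ge1$, write $x^\ell=\Pi_nx$, $x^h=x-x^\ell$ and $\varsigma=\max_{j\le n}\lambda_j^{-1/2}$.

\begin{assumption}\label{ass:B}
The drift $b$ is $L$-Lipschitz with $L\ge1$, vanishes at $0$, and satisfies (A3). For some $n\ge 1$ and all $x,y$, we have $\|(b(x)-b(y)+x-y)^h\|\le\|x-y\|/3$.
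\end{assumption}

\begin{example}[The setting of \cite{BE}]\label{ex:BE}
Suppose that $\nabla U$ is Lipschitz and that \eqref{eq:b} satisfies Assumption~\ref{ass:B}. Then Assumption~\ref{ass:A} holds with $U_0=U$, $M=0$ and $L_\pm=\pm L$. Indeed, the derivative of $h\mapsto-\Pi_Nb(x+h)$ on $\cH_N$ exists almost everywhere, is symmetric for $(\cdot,\cdot)$, and has spectral radius at most $L$. This gives (A2) for $h\in\cH_N$, and then for $h\in\cE$ by density. Condition \eqref{eq:NR} reads $LT^2<\pi^2$.
\end{example}

\begin{example}[Bounded forces]\label{ex:bounded}
Suppose that
\begin{equation}\label{eq:bounded}
\nabla U\text{ is $L_g$-Lipschitz}\qquad\text{and}\qquad\sup\|\nabla U\|\le M.
\end{equation}
Then Assumption~\ref{ass:A} holds with $U_0=0$, $L_\pm=1$, $K=1/2$ and $A=M^2/2$. Condition \eqref{eq:NR} reads $T\notin\pi\mathbb Z$, however large $L_g$ and $M$ are.
\end{example}

\begin{lemma}[Foster--Lyapunov function]\label{lem:lyap}
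Under Assumption~\ref{ass:A} and \eqref{eq:NR}, there are a continuous function $W$ and dimension-free constants $\kappa\in(0,1)$ and $C$ such that for all $x,v\in\cH$,
\[
C^{-1}(1+\|x\|)\le W(x)\le C(1+\|x\|),\qquad W(q_T(x,v))\le(1-\kappa)W(x)+C(1+\|v\|).
\]
\end{lemma}

The proof is in Section~\ref{sec:lyap}.

\subsection{Couplings}\label{sec:couplings}

Synchronous coupling keeps two copies close, while a maximal coupling makes them agree with positive probability. For long durations we need both properties at once.

\begin{lemma}\label{lem:coupling}
Suppose that two probability measures $\nu,\nu'$ on $\cH$ have a coupling whose components differ almost surely by an element of $\cE$ of norm at most $D$. Suppose also that both dominate a measure of mass $p$. Then they have a coupling with $\Prob[X\ne Y]\le1-p$ and $\E|X-Y|\le D$. In particular,
\[
\E|X-Y|^\alpha\le(1-p)^{1-\alpha}D^\alpha\qquad\text{for }0<\alpha<1 .
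\]
\end{lemma}

For small $\alpha$, the gain $(1-p)^{1-\alpha}$ outweighs any fixed expansion factor in $D$. The lemma is a constructive form of the Kantorovich--Rubinstein principle that an $L^1$ transport cost depends only on $\nu-\nu'$. It is proved in Section~\ref{sec:couplingbounds}.

For short durations we use the two-scale coupling of \cite{BE}, with its shift parameter equal to $1/T$. It can be realized as follows. Let $z=x-y$. If $z^\ell=0$, take $\eta=\xi$. Otherwise put $e=z^\ell/|z^\ell|$ and write $(\xi^\ell,e)=\mathsf B_1$, where $\mathsf B$ is a Brownian motion independent of the other components of $\xi$. Let $\mathsf B'=-\mathsf B$ until $|z^\ell|+2T\mathsf B$ hits zero, and let $\mathsf B'$ have the increments of $\mathsf B$ afterwards. Then $\eta=\xi+(\mathsf B_1'-\mathsf B_1)e$ has law $\gamma$, and we set
\begin{equation}\label{eq:twoscale}
X'=q_T(x,\xi),\qquad Y'=q_T(y,\eta).
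\end{equation}

\subsection{Contractivity}

For $\alpha\in(0,1/2]$, $\beta\ge1$ and $\epsilon>0$, define
\begin{align}
d(x,y)&=\inf_{h\in\cE}\big(|h|^\alpha+\beta\|x-y-h\|^\alpha\big),\label{eq:d}\\
\rho(x,y)&=d(x,y)\big(1+\epsilon W(x)+\epsilon W(y)\big)^{1-\alpha}.\label{eq:rho}
\end{align}
Then $d$ is a metric, and $\|x-y\|^\alpha\le d(x,y)\le\beta\|x-y\|^\alpha$. Multiplicative Lyapunov weights as in \eqref{eq:rho} go back to \cite{HMS}.

\begin{theorem}[All non-resonant durations]\label{thm:main}
Suppose that Assumption~\ref{ass:A} holds and that $T$ is non-resonant. There are dimension-free constants $\alpha,\beta,\epsilon$ and $c>0$ such that for all probability measures $\nu,\nu'$ on $\cH$,
\[
\cW_\rho(\nu P,\nu'P)\le e^{-c}\,\cW_\rho(\nu,\nu').
\]
In particular, this holds for $LT^2<\pi^2$ in Example~\ref{ex:BE}, and for $T\notin\pi\mathbb Z$ in Example~\ref{ex:bounded}.
\end{theorem}

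The next result needs no gradient structure, and its semimetric does not depend on $T$.

\begin{theorem}[Short durations]\label{thm:short}
Suppose that Assumption~\ref{ass:B} holds. Put
\[
R^2=\frac{800L^2(A+\tau)}K,\qquad \omega=2L\varsigma^2R,\qquad \epsilon=\frac{e^{-\omega R}}{140(A+\tau)},\qquad f(r)=1-e^{-\omega\min(r,R)},
\]
\[
\rho_0(x,y)^2=f\big(\|(x-y)^\ell\|+3L\|(x-y)^h\|\big)\big(1+\epsilon\|x\|^2+\epsilon\|y\|^2\big).
\]
If $LT^2\le K/(48L)$, then for all $x,y$ the coupling \eqref{eq:twoscale} satisfies
\begin{equation}\label{eq:shortrate}
\E\rho_0(X',Y')\le e^{-c}\rho_0(x,y),\qquad c=T^2\min\Big(\frac K{16},\frac{e^{-\omega R}}{56}\Big).
\end{equation}
\end{theorem}

\begin{remark}
The rate in the main theorem of \cite{BE} is $T^2\min(K/16,se^{-s}/128)$. Here $s=\max(1,R'/T)$ and $R'^2\ge2560L^2\varsigma^2(A+\tau)/K$. The additional condition on $T$ in that theorem forces $s\ge16LR'^2\ge25\,\omega R$. So \eqref{eq:shortrate} is never smaller, and the ratio of the two rates grows exponentially in $1/T$. The order $T^2$ is optimal already for $b(x)=-x$.
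\end{remark}

\subsection{Quantitative bounds for convergence to the target}

\begin{corollary}\label{cor:W1}
Under the hypotheses of Theorem~\ref{thm:main}, there is a dimension-free constant $C$ such that for all $\nu$ and $k$,
\[
\cW^1(\nu P^k,\mu)\le C(1+M_1(\nu))e^{-ck},\qquad\text{and}\qquad\gap(T)\ge1-e^{-c}.
\]
For pHMC under the hypotheses of Theorem~\ref{thm:short}, the same holds with the rate \eqref{eq:shortrate} and with $C$ depending only on $L,K,A,\varsigma,\tau$.
\end{corollary}

For bounded forces, reversibility gives explicit constants. Let $C_P$ be the best constant in the Poincar\'e inequality $\Var_\mu(f)\le C_P\int|\cC\nabla f|^2d\mu$ for cylinder functions $f\in C_b^1$.

\begin{theorem}[Explicit rates]\label{thm:explicit}
Suppose that \eqref{eq:bounded} holds and $T\notin\pi\mathbb Z$. Put
\[
p=\exp\Big(-\tfrac12M^2\theta^2-(M\sqrt\tau+2L_g\tau)\theta\Big),\qquad
g=\frac{p\,e^{-M^2-4M}\sin^2T}{2(1+M\theta)} .
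\]
Then
\begin{equation}\label{eq:gap}
\gap(T)\ge\frac p{2+2C_P(1+M\theta)\cot^2T}\ge g .
\end{equation}
Moreover, with $B=M\theta/(1-|\cos T|)$ and $\Gamma=\exp((M+B)\sqrt\tau+(M+B)^2)$,
\begin{equation}\label{eq:W1explicit}
\cW^1(\nu P^k,\mu)\le\frac{4\Gamma}g\big(M_1(\nu)+2\sqrt\tau+2B\big)\exp\Big(-\frac{gk}{6+8L_gT^2/\sin^2T}\Big).
\end{equation}
\end{theorem}

\subsection{Optimality}

\begin{theorem}\label{thm:sharp}\leavevmode
\begin{itemize}
\item[(i)] If \eqref{eq:NR} fails, there is a quadratic $U$ satisfying Assumption~\ref{ass:A} with the given $L_\pm$ for which $|\langle x,e_1\rangle|$ is conserved by the chain.
\item[(ii)] If $\dim\cH=\infty$, then $\gap(T)\le1-|\cos T|$ for every $U$ with Lipschitz gradient. Hence under \eqref{eq:bounded}, $\gap(T)>0$ if and only if $T\notin\pi\mathbb Z$.
\item[(iii)] Under \eqref{eq:bounded}, $\gap(T)\sim T^2/(2C_P)$ as $T\downarrow0$.
\item[(iv)] Fix $\cC$ and $M,L_g>0$, and let $g_*(T)$ be the infimum of $\gap(T)$ over all $U$ satisfying \eqref{eq:bounded}. As $\theta\to\infty$,
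\[
\big(\tfrac18-o(1)\big)M^2\theta^2\le\log\frac1{g_*(T)}\le\big(\tfrac12+o(1)\big)M^2\theta^2 .
\]
\item[(v)] Let $\dim\cH\ge2$, $L\ge1$ and $0<K\le\min(1,L/2)$. There is a linear drift satisfying Assumption~\ref{ass:B} such that, whenever $LT^2>48K/L$, the mean of the chain started at $e_1$ grows exponentially.
\end{itemize}
\end{theorem}

The limit in (iv) includes both $T\to\infty$ and $T\to k\pi$ with $k\ge1$. By (v), Theorem~\ref{thm:main} does not extend to non-gradient drifts.

\section{Applications}\label{sec:app}

\subsection{Transition path sampling and path integral molecular dynamics}

We consider the two discretized models of \cite[Section 3]{BE}. Let $G:\mathbb R^d\to\mathbb R$ have a gradient that is $L_G$-Lipschitz and bounded by $M_G$. Paths on $[0,S]$ are represented by $x=(x_1,\dots,x_m)\in(\mathbb R^d)^m$. With mesh size $\Delta$ and a fixed reference path $\bar x$, put
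\[
\langle x,y\rangle=\Delta\sum_jx_j\cdot y_j,\qquad U(x)=\Delta\sum_jG(x_j+\bar x_j).
\]
In transition path sampling (TPS), $\Delta=S/(m+1)$, $\bar x$ interpolates the two endpoints linearly, and $\cC^{-1}$ is minus the discrete Dirichlet Laplacian. In path integral molecular dynamics (PIMD), $S$ is the inverse temperature, $\Delta=S/m$, $\bar x=0$, and $\cC^{-1}$ is $\mathsf aI$ minus the discrete periodic Laplacian, with $\mathsf a>0$. In both cases we then rescale the norm so that $\lambda_1=1$.

\begin{corollary}\label{cor:app}
For every $m$ and every $T\notin\pi\mathbb Z$, Theorems~\ref{thm:main} and~\ref{thm:explicit} apply with
\begin{align*}
\text{TPS:}&\quad M=M_GS^{3/2}/2,&&L_g=L_GS^2/4,&&\tau\le5d,\\
\text{PIMD:}&\quad M=M_G(S/\mathsf a)^{1/2},&&L_g=L_G/\mathsf a,&&\tau\le d(1+\mathsf aS^2/4).
\end{align*}
In particular, the rates are bounded below uniformly in $m$.
\end{corollary}

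\subsection{Unadjusted numerical pHMC}

One step of size $\Delta t$ of the integrator in \cite{BPSS} consists of the kick $v\mapsto v-(\Delta t/2)\cC\nabla U(q)$, the flow of $\ddot q=-q$ for time $\Delta t$, and a second kick. In \cite{BE}, contractivity of the unadjusted chain was anticipated for small step sizes. For bounded forces, the step size is unrestricted.

\begin{corollary}\label{cor:num}
Suppose that \eqref{eq:bounded} holds, $T\notin\pi\mathbb Z$ and $T/\Delta t\in\mathbb N$. Then the conclusion of Theorem~\ref{thm:main} holds for the unadjusted numerical chain, with $W(x)=1+\|x\|$ and constants independent of $\Delta t$.
\end{corollary}

\section{A priori bounds}\label{sec:apriori}

In this section and the next, Assumption~\ref{ass:A} and \eqref{eq:NR} are in force. The letter $C$ denotes dimension-free constants that may change from line to line. Condition (A3) is not used in this section.

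\subsection{Bounds for the dynamics}\label{sec:dyn}

Variation of constants gives
\begin{equation}\label{eq:duhamel}
q_T(x,v)=ax+\sigma v-\cC\cR(x,v),\qquad \cR(x,v)=\int_0^T\sin(T-t)\nabla U(q_t(x,v))\,dt .
\end{equation}
Put $\Lambda=e^{L_gT^2}$. Since $|\sin(t-s)|\le T$ for $s,t\in[0,T]$, Gronwall's lemma yields
\begin{equation}\label{eq:lip}
\max\big(\|q_T(x,v)-q_T(y,w)\|,\|\cR(x,v)-\cR(y,w)\|\big)\le\Lambda(\|x-y\|+\|v-w\|),
\end{equation}
and $\|\cR(x,v)\|\le C(1+\|x\|+\|v\|)$. Let $(q^0_t,v^0_t)$ be the flow for the drift $b_0(x)=-x-\cC\nabla U_0(x)$. It satisfies the same bounds. Gronwall's lemma and (A1) also give $\|q_t-q_t^0\|\le C$ for $t\le T$ and equal initial data. Inserting this in \eqref{eq:duhamel} and its time derivative, and using \eqref{eq:norms}, we get
\begin{equation}\label{eq:compare}
|q_T(x,v)-q^0_T(x,v)|+|v_T(x,v)-v_T^0(x,v)|\le C .
\end{equation}
Both drifts restrict to Lipschitz maps of $\cE$, so both flows preserve $\cE\times\cE$.

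We will use the smooth approximations $U^N(x)=\E\,U(x+\Pi_N\xi/N)$ on $\cH_N$, and likewise for $U_0$. They satisfy (A1) and (A2) with the same constants, except that $\|\nabla U_0^N(0)\|\le M+L_g\sqrt\tau$. Since $\nabla U^N(\Pi_Nx)\to\nabla U(x)$, their flows started at $(\Pi_Nx,\Pi_Nv)$ converge to the flow of \eqref{eq:ode}. Invariance of $\mu\otimes\gamma$ follows from the finite-dimensional case by testing against bounded continuous functions with bounded support. Time reversal then gives reversibility of $P$.

The next lemma is an instance of Dolph's argument \cite{Do}.

\begin{lemma}\label{lem:dolph}
For all $x,v,w\in\cE$,
\[
|v-w|\le C|q_T^0(x,v)-q^0_T(x,w)|\qquad\text{and}\qquad|b_0(x)|\le C|v_T^0(x,0)|.
\]
\end{lemma}

\begin{proof}
Let $m=(L_++L_-)/2$ and $\varrho=(L_+-L_-)/2$. By (A2), $-b_0-L_-I$ is the gradient of a convex function on $\cE$ with curvature at most $2\varrho$. The cocoercivity inequality for such gradients states that
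\begin{equation}\label{eq:coco}
|b_0(x+h)-b_0(x)+mh|\le\varrho|h| .
\end{equation}
Take either $z_t=q^0_t(x,v)-q^0_t(x,w)$ or $z_t=v^0_t(x,0)$. In both cases $z_0=0$, $\dot z$ is Lipschitz, and \eqref{eq:coco} gives $|\ddot z+mz|\le\varrho|z|$ almost everywhere. It suffices to prove $|\dot z_0|\le C|z_T|$.

By \eqref{eq:NR}, there is $\delta>0$ with $|(k\pi/T)^2-m|\ge\varrho+\delta$ for all $k\ge1$. Expand $y_t=z_t-(t/T)z_T$ in a sine series. In the norm of $L^2([0,T];\cE)$,
\[
(\varrho+\delta)\|y\|_2\le\|\ddot y+my\|_2\le\varrho\|y\|_2+(\varrho+|m|)\sqrt T\,|z_T| .
\]
Hence $\|z\|_2\le C|z_T|$, and so $\|\ddot z\|_2\le C|z_T|$. Now use $T\dot z_0=z_T-\int_0^T(T-t)\ddot z_t\,dt$.
\end{proof}

\begin{lemma}\label{lem:det}
Suppose that $\dim\cH=N<\infty$ and that $U$ is smooth. For each $x$, the map $F(v)=(q_T(x,v)-ax)/\sigma$ satisfies $|\det DF|\le e^{2L_g\tau\theta}$.
\end{lemma}

\begin{proof}
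The matrix $J_t=\partial_vq_t$ solves $\ddot J=-J-SJ$ with $J_0=0$ and $\dot J_0=I$. Here $S_t=\cC\nabla^2U(q_t)$ has trace norm at most $L_g\tau$. Set
\[
Y_t=\cos(T-t)J_t+\sin(T-t)\dot J_t,\qquad Z_t=\cos(t)J_t-\sin(t)\dot J_t .
\]
Then $\dot Y=-\sin(T-t)SJ$, $\dot Z=\sin(t)SJ$ and $\sigma J=\sin(t)Y+\sin(T-t)Z$. The $2N\times N$ matrix $\Phi$ with blocks $Y,Z$ therefore solves $\dot\Phi=\mathcal A\Phi$, where
\[
\mathcal A_t=\frac1\sigma\begin{pmatrix}-\sin(T-t)\\ \sin t\end{pmatrix}\begin{pmatrix}\sin t&\sin(T-t)\end{pmatrix}\otimes S_t,\qquad \Phi_0=\begin{pmatrix}\sigma I\\0\end{pmatrix}.
\]
In particular $\Phi_t$ has rank $N$. Let $\Pi$ be the orthogonal projection onto its range. Bounding a trace by the trace norm gives
\[
\frac d{dt}\log\det(\Phi^\top\Phi)^{1/2}=\tr(\Pi\mathcal A_t)\le\frac{\sin^2t+\sin^2(T-t)}{|\sigma|}L_g\tau .
\]
The right side has integral at most $2L_g\tau\theta$. Since $J_T=Y_T$ and $Y^\top Y\le\Phi^\top\Phi$, we obtain $|\det J_T|\le|\sigma|^Ne^{2L_g\tau\theta}$.
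\end{proof}

\begin{lemma}[Minorization]\label{lem:minor}
For all $x\in\cH$ and all measurable $f\ge0$,
\begin{equation}\label{eq:minor}
Pf(x)\ge e^{-2L_g\tau\theta}\int f(ax+\sigma w)\,e^{-m\|w\|-m^2/2}\,\gamma(dw),
\end{equation}
where $m=C(1+\|x\|+\|w\|)$. Under \eqref{eq:bounded}, one can take $m=M\theta$.
\end{lemma}

\begin{proof}
First assume that we are in the setting of Lemma~\ref{lem:det}. Define $F^0$ like $F$, using $q^0$. By Lemma~\ref{lem:dolph}, $F^0$ is injective with closed range. By invariance of domain it is a homeomorphism of $\cH$, and its inverse is Lipschitz.

Fix $w$. By \eqref{eq:compare}, the continuous map $v\mapsto(F^0)^{-1}(w+F^0(v)-F(v))$ has bounded range. Brouwer's theorem gives a fixed point, that is, a solution of $F(v)=w$. It satisfies
\[
|v-w|\le C|F^0(v)-F^0(w)|\le C\big(1+|w-F^0(w)|\big)\le C(1+\|x\|+\|w\|).
\]
Thus $v=w+\cC u$, where $u=\cR(x,v)/\sigma$ has norm at most $C(1+\|x\|+\|w\|)$. Under \eqref{eq:bounded}, \eqref{eq:duhamel} gives $\|u\|\le M\theta$ directly. By \eqref{eq:norms}, the Lebesgue density $\varphi$ of $\gamma$ satisfies
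\[
\varphi(v)=\varphi(w)e^{-\langle u,w\rangle-|\cC u|^2/2}\ge\varphi(w)e^{-m\|w\|-m^2/2}.
\]
By Lemma~\ref{lem:det} and the area formula,
\[
e^{2L_g\tau\theta}Pf(x)\ge\int f(ax+\sigma F(v))\varphi(v)|\det DF(v)|\,dv=\int f(ax+\sigma w)\sum_{v:F(v)=w}\varphi(v)\,dw .
\]
This proves \eqref{eq:minor}. In general, apply it to $U^N$ and let $N\to\infty$ for bounded continuous $f\ge0$. Such functions suffice to compare two finite Borel measures.
\end{proof}

\subsection{Bounds related to the couplings}\label{sec:couplingbounds}

\begin{proof}[Proof of Lemma~\ref{lem:coupling}]
Write the given coupling as $\nu(dx)\mathsf K(x,dy)$. Let $\zeta$ be the common minorant and $\phi=d\zeta/d\nu'\le1$. Start a particle from the measure $\eta_0=\nu-\zeta$ and move it by $\mathsf K$. On each arrival at a point $y$, move it again with probability $\phi(y)$, and otherwise stop it.

The starting point of move $j+1$ has distribution $\eta_j$, where $\eta_{j+1}=\phi\cdot(\eta_j\mathsf K)$. If $\sum_{j\le i}\eta_j\le\nu$, then $\sum_{j\le i+1}\eta_j\le\eta_0+\phi\nu'=\nu$. By induction, $\sum_j\eta_j\le\nu$. So every move has length at most $D$, and the number of moves has integral at most one. In particular, the particle stops almost surely.

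Its final distribution is $(1-\phi)\sum_j\eta_j\mathsf K\le\nu'-\zeta$. Equality holds because both sides have mass $1-p$. The joint distribution of the initial and final points, plus $\zeta$ placed on the diagonal, is the required coupling. The last assertion follows from H\"older's inequality.
\end{proof}

\begin{lemma}\label{lem:laplace}
Let $\tilde u$ be the value at time $s>0$ of a Brownian motion started at $u>0$ and absorbed at $0$. For $\omega>0$,
\[
\log\E e^{-\omega\tilde u}\ge-\omega u+\frac{\omega u}{2+2(1+\omega u)/(\omega^2s)} .
\]
\end{lemma}

\begin{proof}
Let $\mathsf t$ be the hitting time of $0$ for a Brownian motion with drift $-\omega$ started at $u$. It has mean $u/\omega$ and variance $u/\omega^3$. By Girsanov's theorem and Jensen's inequality,
\[
\E e^{-\omega\tilde u}=e^{-\omega u}\,\E e^{\omega^2\min(s,\mathsf t)/2}\ge\exp\big(-\omega u+\omega^2\,\E\min(s,\mathsf t)/2\big).
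\]
Since $\mathsf t^2/\min(s,\mathsf t)\le\mathsf t+\mathsf t^2/s$, the Cauchy--Schwarz inequality gives $\E\min(s,\mathsf t)\ge(\E\mathsf t)^2/\E[\mathsf t+\mathsf t^2/s]$. Inserting the two moments gives the claim.
\end{proof}

\section{Proof of the Foster--Lyapunov condition}\label{sec:lyap}

\begin{proof}[Proof of Lemma~\ref{lem:lyap}]
\emph{(i) The energy on $\cE$.} For $h\in\cE$, (A3) gives $\|h\|\le C(1+|b(h)|)$. Since $h=-b(h)-\cC\nabla U(h)$, it follows that
\begin{equation}\label{eq:coercive}
|h|\le C(1+|b(h)|).
\end{equation}
Let $V(h)=|h|^2/2+U(h)+\text{const}$. Its gradient on $\cE$ is $-b$, which is $(1+L_g)$-Lipschitz. Along $\dot h=b(h)$, the function $V$ decreases, and by (A3) every solution reaches the set $\{\|h\|^2\le1+A/K\}$. On this set $V\ge V(0)-C$. We can therefore choose the constant so that $\inf V=1$, and then $V(0)\le C$.

A gradient step of size $1/(1+L_g)$ shows that $|b(h)|^2\le2(1+L_g)V(h)$. Hence $\sqrt V$ is $C$-Lipschitz on $\cE$, and by \eqref{eq:coercive},
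\begin{equation}\label{eq:Vsize}
C^{-1}(1+|h|)\le\sqrt{V(h)}\le C(1+|h|).
\end{equation}

\emph{(ii) Energy loss from rest.} By \eqref{eq:Vsize}, \eqref{eq:coercive}, the bound $|b-b_0|\le M$, Lemma~\ref{lem:dolph} and \eqref{eq:compare},
\[
V(h)\le C(1+|b_0(h)|^2)\le C(1+|v_T(h,0)|^2).
\]
Conservation of energy gives $V(q_T(h,0))=V(h)-|v_T(h,0)|^2/2$. So there is a dimension-free $\kappa\in(0,(1-|a|)/2]$ such that
\begin{equation}\label{eq:loss}
\sqrt{V(q_T(h,0))}\le(1-\kappa)\sqrt{V(h)}+1 .
\end{equation}

\emph{(iii) Extension to $\cH$.} For a constant $C_0\ge1$ to be chosen, put
\[
W(x)=\inf_{h\in\cE}\big(\sqrt{V(h)}+C_0\|x-h\|\big).
\]
This function is $C_0$-Lipschitz on $\cH$, and comparable to $1+\|x\|$ by \eqref{eq:Vsize}. Given $h\in\cE$, let $h'=q_T(x,0)-a(x-h)$. By \eqref{eq:duhamel} and \eqref{eq:lip}, $h'\in\cE$ and $|h'-q_T(h,0)|\le\Lambda\|x-h\|$. Using $h'$ in the infimum, and then \eqref{eq:loss},
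\[
W(q_T(x,0))\le(1-\kappa)\sqrt{V(h)}+1+(C\Lambda+C_0|a|)\|x-h\|,
\]
where $C$ does not depend on $C_0$. Choose $C_0$ so that $C\Lambda+C_0|a|\le(1-\kappa)C_0$. Taking the infimum over $h$ gives $W(q_T(x,0))\le(1-\kappa)W(x)+1$. Finally, $W(q_T(x,v))\le W(q_T(x,0))+C_0\Lambda\|v\|$ by \eqref{eq:lip}.
\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\rho$ is continuous, optimal couplings can be selected measurably \cite[Corollary 5.22]{Vi}. It therefore suffices to treat $\nu=\delta_x$ and $\nu'=\delta_y$. Write $S=W(x)+W(y)$ and $S'=W(X')+W(Y')$. By Lemma~\ref{lem:lyap}, there is a dimension-free $C_1$ such that under any coupling,
\begin{equation}\label{eq:Xi}
S'\le(1-\kappa)S+\Xi,\qquad\text{where }\Xi\ge0\text{ and }\E\Xi^2\le C_1^2 .
\end{equation}

\emph{Choice of parameters.} Put
\[
\bar a=\frac{1+|a|}2,\qquad \epsilon_0=\frac{1-\bar a}{4C_1},\qquad R=\max\Big(\frac{2C_1}\kappa,\frac{8(1+\log(2\Lambda))}{\kappa\epsilon_0}\Big).
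\]
Choose $R_0$ such that $S<R$ implies $\|x\|+\|y\|\le R_0$, and let $R_1=\Lambda R_0/(\bar a-|a|)$. We claim that there is a dimension-free $p\in(0,1)$ with the following property: if $S<R$ and $x-y=h+z$ with $|h|\le R_1$, then the laws of $X'-az$ and $Y'$ dominate a common measure of mass $p$.

Indeed, fix $R_2>0$. By Lemma~\ref{lem:minor}, these two laws dominate $c_*$ times the laws of $ay+ah+\sigma\xi$ and $ay+\sigma\xi$, restricted to the event $\{\|\xi\|\le R_2\}$. Here $c_*>0$ depends only on $R_0$, $R_2$ and dimension-free constants. Without the restriction, the two Gaussian laws have a common minorant of mass at least $p_0=2\,\Prob[\mathcal N(0,1)>R_1/(2|\sigma|)]$. The restriction removes mass at most $2\tau/R_2^2$. The claim follows with $R_2^2=4\tau/p_0$ and $p=c_*p_0/2$.

None of these constants depends on $\alpha$. Now choose $\alpha\in(0,1/2]$ so small that
\begin{equation}\label{eq:alpha}
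\alpha\epsilon_0R\le1,\qquad(2\Lambda)^\alpha\le2,\qquad(1-p)^{1/2}(2\Lambda)^\alpha\le\bar a^\alpha .
\end{equation}
Set $\epsilon=\alpha\epsilon_0$, $\beta=(2\Lambda)^\alpha/(\bar a^\alpha-|a|^\alpha)$ and $c=\alpha(1-\bar a)/2$.

Fix any decomposition $x-y=h+z$ with $h\in\cE$. For a coupling $(X',Y')$, put
\[
h'=X'-Y'-az,\qquad H=|h|^\alpha+\beta\|z\|^\alpha,\qquad H'=|h'|^\alpha+\beta\|az\|^\alpha .
\]
Then $d(X',Y')\le H'$. We will find a coupling with
\begin{equation}\label{eq:goal}
\E\big[H'(1+\epsilon S')^{1-\alpha}\big]\le e^{-c}H(1+\epsilon S)^{1-\alpha}.
\end{equation}
The theorem follows by taking the infimum over $h$. Under synchronous coupling, \eqref{eq:duhamel} and \eqref{eq:lip} give
\begin{equation}\label{eq:sync}
|h'|\le|a||h|+\Lambda\|x-y\|\le D:=2\Lambda(|h|+\|z\|).
\end{equation}
By the choice of $\beta$, for $0\le t\le1$,
\begin{equation}\label{eq:beta}
tD^\alpha+\beta\|az\|^\alpha\le t(2\Lambda)^\alpha|h|^\alpha+\bar a^\alpha\beta\|z\|^\alpha .
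\end{equation}

\emph{(i) Contractivity for $S\ge R$.} Use synchronous coupling, so that $H'\le(2\Lambda)^\alpha H$. By \eqref{eq:Xi}, $\E S'\le(1-\kappa/2)S$. Since $\epsilon R\le1$, this gives $\E[1+\epsilon S']\le(1-\kappa\epsilon R/4)(1+\epsilon S)$. By Jensen's inequality, \eqref{eq:goal} holds with the factor
\[
\exp\big(\alpha\log(2\Lambda)-\kappa\epsilon R/8\big)\le e^{-\alpha}\le e^{-c}.
\]

\emph{(ii) Contractivity for $S<R$.} We first construct a coupling with
\begin{equation}\label{eq:inside}
\E H'\le\bar a^\alpha H\qquad\text{and}\qquad(\E H'^2)^{1/2}\le2H .
\end{equation}
If $|h|>R_1$, synchronous coupling works, because \eqref{eq:sync} gives $|h'|\le\bar a|h|$. If $|h|\le R_1$, apply Lemma~\ref{lem:coupling} to the laws of $X'-az$ and $Y'$. It gives $\E|h'|^\alpha\le(1-p)^{1/2}D^\alpha$ and, since $2\alpha\le1$, also $\E|h'|^{2\alpha}\le D^{2\alpha}$. Then \eqref{eq:inside} follows from \eqref{eq:beta}, \eqref{eq:alpha} and Minkowski's inequality.

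By \eqref{eq:Xi}, $(1+\epsilon S')^{1-\alpha}\le(1+\epsilon S)^{1-\alpha}(1+\epsilon\Xi)$. Moreover,
\[
\E[H'(1+\epsilon\Xi)]\le(\bar a^\alpha+2\epsilon C_1)H\le\big(1-\alpha(1-\bar a)+2\epsilon C_1\big)H=(1-c)H .
\]
This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
The normalization of the eigenvalues is not used in this proof. We use the Foster--Lyapunov lemma of \cite[Section 2.2]{BE}: under Assumption~\ref{ass:B}, if $LT^2\le K/(48L)$, then
\begin{equation}\label{eq:BElyap}
\E\|X'\|^2\le(1-KT^2/2)\|x\|^2+5(A+\tau)T^2 .
\end{equation}
Since $K\le L$ and $\varsigma^2\tau\ge1$, we have $T^2\le LT^2\le1/48$ and $\omega R\ge1600$. Put $z=x-y$, $u=\|z^\ell\|$, $w=\|z^h\|$, $r=u+3Lw$, $S=\|x\|^2+\|y\|^2$ and $\chi=e^{-\omega R}$. Primes denote the same quantities for $(X',Y')$.

\emph{(i) Contractivity for $r<R$.} Let $\tilde u=\|z^\ell+T(\xi-\eta)\|$. If $u=0$, then $\tilde u=0$. Otherwise, by construction, $\tilde u$ is distributed as in Lemma~\ref{lem:laplace} with $s=4T^2u^2/|z^\ell|^2\ge4T^2/\varsigma^2$.

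Let $m=\sup_{t\le T}\|q_t(x,\xi)-q_t(y,\eta)\|$. Integrating \eqref{eq:ode} twice, and using variation of constants in the high modes, we find
\[
m\le u+\tilde u+w+LT^2m/2,\qquad u'\le\tilde u+LT^2m/2,\qquad w'\le w\cos T+T^2m/6 .
\]
Put $\delta=\frac{96}{95}LT^2$, so that $LT^2m\le\delta(u+\tilde u+w)$. Since $\cos T+\frac{32}{95}T^2\le1-T^2/7$,
\begin{equation}\label{eq:rprime}
r'\le(1+\delta)\tilde u+\delta u+(1-T^2/7)\,3Lw .
\end{equation}
For $u>0$, apply Lemma~\ref{lem:laplace} with $\tilde\omega=(1+\delta)\omega$. As $u\le R$ and $\omega=2L\varsigma^2R$,
\[
2+\frac{2(1+\tilde\omega u)}{\tilde\omega^2s}\le\frac1{24LT^2}+\frac1{4LT^2}\Big(1+\frac1{\omega R}\Big)\le\frac1{3LT^2}.
\]
Thus $\E e^{-\tilde\omega\tilde u}\ge e^{-(1-3LT^2)\tilde\omega u}$, and this is also true for $u=0$. Since $(1+\delta)(1-3LT^2)+\delta\le1-T^2/7$, \eqref{eq:rprime} gives $\E e^{-\omega r'}\ge e^{-(1-T^2/7)\omega r}$. Using $f(r)\le\omega r$, we conclude that
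\[
\E f(r')\le f(r)-\omega re^{-\omega r}T^2/7\le(1-\chi T^2/7)f(r).
\]
By \eqref{eq:BElyap}, $\E[1+\epsilon S']\le(1+\chi T^2/14)(1+\epsilon S)$. The Cauchy--Schwarz inequality now gives a contraction at rate $\chi T^2/28$.

\emph{(ii) Contractivity for $r\ge R$.} This step follows \cite{BE}. Here $f(r')\le f(r)$. Since $r^2\le10L^2\|z\|^2\le20L^2S$, we have $S\ge40(A+\tau)/K$. So \eqref{eq:BElyap} gives $\E S'\le(1-KT^2/4)S$, and
\[
\frac{\E[1+\epsilon S']}{1+\epsilon S}\le1-\frac{KT^2}8\min(1,\epsilon S)\le1-T^2\min\Big(\frac K8,\frac\chi{28}\Big).
\]
Jensen's inequality for the square root completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:W1}]
Both $\rho$ and $\rho_0$ lie between $C^{-1}\|x-y\|$ and $C(1+\|x\|+\|y\|)$. Lemma~\ref{lem:lyap} gives $P^kW\le(1-\kappa)^kW+C$. By invariance, $\int\min(W,j)\,d\mu\le\int\min(P^kW,j)\,d\mu$. Letting first $k$ and then $j$ tend to infinity yields $M_1(\mu)\le C$. For short durations, use \eqref{eq:BElyap} in the same way. Iterating the contraction proves the bound on $\cW^1$.

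The passage to $L^2$ is as in \cite{HSV}. For bounded, Lipschitz, centered $f$ we get $\int fP^{2k}f\,d\mu\le C_fe^{-2ck}$. Since $P$ is self-adjoint, the spectral measure of $f$ is supported in $[-e^{-c},e^{-c}]$. Such $f$ are dense among the centered functions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
\emph{(i) A Gaussian component.} Let $m=M\theta$, and let $\gamma'$ be the Gaussian probability measure proportional to $\exp(-m\|w\|^2/(2\sqrt\tau))\gamma(dw)$. By Jensen's inequality, the normalizing constant is at least $e^{-m\sqrt\tau/2}$. Also, $\|w\|\le\sqrt\tau/2+\|w\|^2/(2\sqrt\tau)$. Let $Q(x,\cdot)$ and $P_0(x,\cdot)$ be the laws of $ax+\sigma w$ for $w\sim\gamma'$ and $w\sim\gamma$, respectively. With Lemma~\ref{lem:minor} we obtain
\begin{equation}\label{eq:Q}
pQ\le P\qquad\text{and}\qquad pQ\le P_0 .
\end{equation}

\emph{(ii) The spectral gap.} We combine a Poincar\'e inequality with Gaussian smoothing, in the spirit of \cite{CCSW}. Let $f\in C^1_b$ be a centered cylinder function. The squared Cameron--Martin norm of $\gamma'$ is $|h|^2+m\|h\|^2/\sqrt\tau\le(1+m)|h|^2$. Gaussian integration by parts and the Cauchy--Schwarz inequality therefore give
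\[
|\cC\nabla Qf(x)|^2\le(1+m)\cot^2T\;\Var_{Q(x,\cdot)}(f).
\]
For either sign, $\|f\|_{L^2(\mu)}\le\|f\pm Qf\|_{L^2(\mu)}+\Var_\mu(Qf)^{1/2}$. Put $C_2=1+C_P(1+m)\cot^2T$. By the Poincar\'e and Cauchy--Schwarz inequalities and \eqref{eq:Q},
\begin{align*}
\|f\|_{L^2(\mu)}^2&\le C_2\int\big((f\pm Qf)^2(x)+\Var_{Q(x,\cdot)}(f)\big)\mu(dx)\\
&=C_2\iint(f(x)\pm f(y))^2\,Q(x,dy)\mu(dx)\le\frac{2C_2}p\int f\,(f\pm Pf)\,d\mu .
\end{align*}
This is the first inequality in \eqref{eq:gap}.

Brigati and Pedrotti \cite[Theorem 1.4]{BP} show that if the log-density of a measure with respect to the standard Gaussian on $\mathbb R^N$ is $M$-Lipschitz, then the measure is the image of that Gaussian under an $e^{M^2/2+2M}$-Lipschitz map. Apply this to $U^N$ in the norm $|\cdot|$ and let $N\to\infty$. We get $C_P\le e^{M^2+4M}$, and the second inequality follows.

\emph{(iii) Approximation by a warm start.} Iterating \eqref{eq:duhamel}, the chain started at $x$ is
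\begin{equation}\label{eq:iterate}
X_n=a^nx+\sigma\sum_{i=1}^na^{n-i}\xi_i+\sigma\cC u_n,\qquad\|u_n\|\le B .
\end{equation}
Hence $(\E\|X_n\|^2)^{1/2}\le|a|^n\|x\|+\sqrt\tau+B$. By invariance, the second moment of $\mu$ is at most $(\sqrt\tau+B)^2$. Put $D=\|x\|+2\sqrt\tau+2B$. We claim that for every measure $\eta\le\delta_xP^nP_0$ and every Lipschitz function $\phi$,
\begin{equation}\label{eq:warm}
\Big|\int\phi\,d\eta\Big|\le\Gamma\|\phi\|_{L^2(\mu)}+\eta(\cH)\operatorname{Lip}(\phi)|a|^nD .
\end{equation}
Let $X=aX_n+\sigma\xi_{n+1}$, so that $\int\phi\,d\eta=\E[\psi(X)\phi(X)]$ with $0\le\psi\le1$. Let $Y=X+a^{n+1}(\xi_0-x)$, with $\xi_0\sim\gamma$ independent. Replacing $\phi(X)$ by $\phi(Y)$ costs at most the last term in \eqref{eq:warm}.

By \eqref{eq:iterate}, $Y=\zeta+\sigma a\cC u_n$, where $\zeta=a^{n+1}\xi_0+\sigma\sum_{i=1}^{n+1}a^{n+1-i}\xi_i$ has law $\gamma$. Since $u_n$ is independent of $\xi_{n+1}$, the Cameron--Martin formula in that variable gives
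\[
\E|\phi(Y)|\le\E\big[|\phi(\zeta)|e^{B\|\xi_{n+1}\|}\big]\le\|\phi\|_{L^2(\mu)}\Big(\E e^{-U(\zeta)}\;\E e^{U(\zeta)+2B\|\xi_{n+1}\|}\Big)^{1/2}.
\]
As $|U(x)-U(0)|\le M\|x\|$, H\"older's inequality bounds the product in parentheses by $\E e^{2(M+B)\|\xi\|}$. Gaussian concentration gives $\E e^{t\|\xi\|}\le e^{t\sqrt\tau+t^2/2}$ for $t\ge0$. This proves \eqref{eq:warm}.

\emph{(iv) The Wasserstein bound.} Let $f$ be centered and $1$-Lipschitz. Then $\|f\|_{L^2(\mu)}\le D$ and $P^k(f^2)(x)\le D^2$. Put $s=3+4L_gT^2/\sigma^2$, $j=\lfloor k/s\rfloor$ and $n=k-2j$. Decompose
\[
\delta_xP^k=\sum_{i=0}^{j-1}\eta_iP^{2j-1-i}+\delta_xP^n(P-pQ)^jP^j,\qquad \eta_i=\delta_xP^n(P-pQ)^ipQ .
\]
The last measure in this decomposition has mass $(1-p)^j$ and is dominated by $\delta_xP^k$. Its integral of $f$ is thus at most $De^{-pj/2}$ in absolute value.

By \eqref{eq:Q}, $\eta_i\le\delta_xP^{n+i}P_0$, and the masses of the $\eta_i$ sum to at most one. Apply \eqref{eq:warm} to $\phi=P^{2j-1-i}f$. By \eqref{eq:gap} and \eqref{eq:lip}, $\|\phi\|_{L^2(\mu)}\le De^{-gj}$ and $\operatorname{Lip}(\phi)\le\Lambda^{2j}$. Since $|a|\le e^{-\sigma^2/2}$ and $n\ge(s-2)j$, we have $\Lambda^{2j}|a|^n\le e^{-\sigma^2j/2}$. Using $g\le p\sigma^2/2$, we obtain
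\[
|P^kf(x)|\le D\big(j\Gamma e^{-gj}+e^{-\sigma^2j/2}+e^{-pj/2}\big)\le\frac{3D\Gamma}ge^{-gj/2}\le\frac{4D\Gamma}ge^{-gk/(2s)}.
\]
Integration against $\nu$ and Kantorovich duality give \eqref{eq:W1explicit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Write $x_j=\langle x,e_j\rangle$.

(i) Suppose that $\omega=k\pi/T$ satisfies $\omega^2\in[L_-,L_+]$, and take $U=U_0=(\omega^2-1)x_1^2/2$. Assumption~\ref{ass:A} holds with $K=\min(1,\omega^2)$, and $X'_1=(-1)^kx_1$.

(ii) Let $y_j(x)=x_j/\sqrt{\lambda_j}$. Under $\mu\otimes\gamma$, the pair $(y_j(x),y_j(v))$ converges in law to a pair $(Z,Z')$ of independent standard normals. This follows by approximating $d\mu/d\gamma$ in $L^1(\gamma)$ by cylinder functions. By \eqref{eq:duhamel},
\[
|y_j(q_T)-ay_j(x)-\sigma y_j(v)|\le\sqrt{\lambda_j}\,\|\cR(x,v)\|\to0 .
\]
For bounded, continuous, odd $\phi$, the centered versions of $\phi\circ y_j$ therefore give
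\[
(1-\gap(T))\,\E\phi(Z)^2\ge|\E\phi(Z)\phi(aZ+\sigma Z')| .
\]
Letting $\phi$ run through truncations of the identity gives $1-\gap(T)\ge|a|$.

(iii) The lower bound follows from \eqref{eq:gap}, since $\theta\to0$. For the upper bound, stationarity of the flow under $\mu\otimes\gamma$ gives
\[
\int f\,(f-Pf)\,d\mu=\frac12\E\Big(\int_0^T\langle\nabla f(q_t),v_t\rangle\,dt\Big)^2\le\frac{T^2}2\int|\cC\nabla f|^2d\mu .
\]

(iv) For large $\theta$ we have $T>\pi/2$, and so $1/|\sin T|\le\theta$. The upper bound now follows from \eqref{eq:gap}.

For the lower bound, let $k\pi$ be the multiple of $\pi$ nearest to $T$. Put $\delta=|T-k\pi|$ and $\omega=k\pi/T$. Since $\theta=(2k\pm(1-\cos\delta))/\sin\delta$, the limit $\theta\to\infty$ means $\delta/k\to0$. Hence $\theta\sim2k/\sin\delta\le k\pi/\delta$ and $|\omega^2-1|\sim2\delta/(k\pi)\to0$.

Let $U(x)=u(x_1)$, where $u(0)=0$ and $u'(t)$ is $(\omega^2-1)t$ truncated to $[-M,M]$. For large $\theta$, this satisfies \eqref{eq:bounded}. The first coordinate moves harmonically with frequency $\omega$ whenever its energy $\mathsf H=(x_1^2+v_1^2)/2+u(x_1)$ is at most
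\[
E_0=\frac{\omega^2M^2}{2(\omega^2-1)^2}\ge\big(\tfrac18-o(1)\big)M^2\theta^2 .
\]
In that case $X_1'=(-1)^kx_1$. The centered test function $\operatorname{sign}(x_1)$ shows that $\gap(T)\le2\,\Prob[\mathsf H>E_0]$, where $(x_1,v_1)$ has density proportional to $e^{-\mathsf H}$. Since $\mathsf H=(1+o(1))(x_1^2+v_1^2)/2$ uniformly, this probability is $e^{-(1+o(1))E_0}$.

(v) Identify $\cH_2$ with $\mathbb C$. Let $b$ be multiplication by $-(K+i\sqrt{L^2-K^2})$ on $\cH_2$, and by $-1$ on its complement. Assumption~\ref{ass:B} holds with $n=2$ and $A=0$. Each step multiplies the mean in $\cH_2$ by $\cos(s+it)$, where $s^2-t^2=KT^2$ and $s^2+t^2=LT^2$. Thus $t^2\ge LT^2/4$, and
\[
|\cos(s+it)|^2=\cos^2s+\sinh^2t\ge1-s^2+t^2+\frac{t^4}3\ge1-KT^2+\frac{L^2T^4}{48}>1 .\qedhere
\]
\end{proof}

\section{Proofs for the applications}\label{sec:appproofs}

\begin{proof}[Proof of Corollary~\ref{cor:app}]
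Before rescaling, $\nabla U$ is $L_G$-Lipschitz and bounded by $M_G\sqrt S$. Let $\lambda$ be the largest eigenvalue of $\cC$. Dividing the norm by $\sqrt\lambda$ leaves the chain unchanged. It multiplies these two constants by $\lambda$ and $\sqrt\lambda$, respectively, and divides the trace by $\lambda$. We use $2t/\pi\le\sin t\le t$ on $[0,\pi/2]$.

For TPS, the eigenvalues are $\Delta^2/(4\sin^2(k\pi/(2m+2)))$ for $1\le k\le m$, each repeated $d$ times. The $k$-th lies between $S^2/(\pi k)^2$ and $S^2/(2k)^2$. Hence $\lambda\le S^2/4$, and the rescaled trace is at most $d\pi^4/24\le5d$.

For PIMD, they are $(\mathsf a+4\Delta^{-2}\sin^2(k\pi/m))^{-1}$ for $0\le k<m$, each repeated $d$ times. So $\lambda=1/\mathsf a$. For $k\ge1$ they are at most $S^2/(4\min(k,m-k))^2$. The rescaled trace is therefore at most $d(1+\mathsf aS^2\pi^2/48)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:num}]
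The numerical endpoint has the form \eqref{eq:duhamel}, with the integral replaced by its trapezoidal sum along the numerical trajectory. Thus $\|\cR\|\le MT$, and \eqref{eq:lip} follows from the discrete Gronwall lemma. In particular, Lemma~\ref{lem:lyap} holds with $W(x)=1+\|x\|$.

For the approximations $U^N$, the map $F(v)=v-\cC\cR(x,v)/\sigma$ is a bounded perturbation of the identity, so it is onto by Brouwer's theorem. The trace norm of $DF-I$ is at most $\tau\Lambda/|\sigma|$, which gives $|\det DF|\le e^{\tau\Lambda/|\sigma|}$. The proof of Lemma~\ref{lem:minor} then yields \eqref{eq:minor} with prefactor $e^{-\tau\Lambda/|\sigma|}$ and $m=MT/|\sigma|$. These are the only properties of the chain used in the proof of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
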